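\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark*}{Remark}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}_\Pi}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\PD}{$\Pi$-\textsf{Deletion}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}

\title{A Dichotomy for Approximate Vertex Deletion\\ in the Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

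\begin{document}
\maketitle

\begin{abstract}
We study vertex deletion problems in one-pass graph streams. Fix a nontrivial hereditary graph class $\Pi$. In \PD, the edges of an $n$-vertex graph arrive one by one, and the goal is to output a smallest set of vertices whose removal leaves a graph in $\Pi$. For \textsf{Vertex Cover}, Assadi, Jiang and Xiang [arXiv'26] showed that the best approximation factor in space $\Ot(n)$ is $2$. For \textsf{Feedback Vertex Set}, \textsf{Odd Cycle Transversal} and \textsf{Cluster Vertex Deletion}, the known algorithms of Chitnis et al.\ [SODA'15] and Lokshtanov et al.\ [SODA'24] save space only when the optimum is small.

We determine, for every $\Pi$, whether a constant approximation factor is achievable in space $n^{2-\Omega(1)}$:
\begin{enumerate}
\item If some complete bipartite graph is not a subgraph of any graph in $\Pi$, then there is a deterministic $(2+\eps)$-approximation algorithm, even with vertex weights. For fixed $\eps$, it uses $O(n+\ex(n))=n^{2-\Omega(1)}$ words, where $\ex(n)$ is the largest number of edges of a graph in $\Pi$ on at most $n$ vertices. This is $O(n)$ words for \textsf{Feedback Vertex Set} and for every minor-closed class. No semi-streaming algorithm achieves a factor of $2-\eps$.

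\item For every other class, even an $n^{o(1)}$-approximation requires $n^{2-o(1)}$ bits. This includes \textsf{Odd Cycle Transversal} and \textsf{Cluster Vertex Deletion}, whose target classes can be recognized in space $\Ot(n)$.
\end{enumerate}

The algorithm is a local ratio algorithm that caps the amount charged to any one edge. The lower bound hides a forbidden graph either in an almost complete host graph or in an unbalanced Ruzsa--Szemer\'edi graph, depending on $\Pi$.
\end{abstract}

\newpage
\section{Introduction}

A \emph{graph streaming algorithm} reads the edges of an $n$-vertex graph once, in adversarial order, and has to solve a problem on the graph without storing it. The most studied memory regime is \emph{semi-streaming space} \cite{FKMSZ05}, that is, $\Ot(n)=O(n\,\mathrm{polylog}\,n)$ bits. At the other extreme, $O(n^2)$ bits suffice for any unweighted problem.

This paper is about \emph{vertex deletion problems}. A graph class $\Pi$ is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. It is \emph{nontrivial} if it contains arbitrarily large graphs but not all graphs. In \PD, we are given a graph $G$ and seek a smallest vertex set $S$ with $G-S\in\Pi$. Edgeless graphs, forests, bipartite graphs and disjoint unions of cliques give rise to \textsf{Vertex Cover} (\textsf{VC}), \textsf{Feedback Vertex Set} (\textsf{FVS}), \textsf{Odd Cycle Transversal} (\textsf{OCT}) and \textsf{Cluster Vertex Deletion} (\textsf{CVD}), respectively. Lewis and Yannakakis \cite{LY80} proved that \PD{} is NP-hard for all nontrivial hereditary $\Pi$. Characterizing the classes that admit a constant-factor approximation in polynomial time is a long-standing problem \cite{LY93,KS17}. We address the same question when the restricted resource is the memory of a one-pass algorithm.

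For \textsf{VC} the answer is known. The endpoints of a greedy matching are a $2$-approximation, and Assadi, Jiang and Xiang \cite{AJX26} recently proved that this factor is optimal in semi-streaming space. Work on the other problems has concentrated on instances whose optimum is at most a parameter $k$. Chitnis et al.\ \cite{CCHM15} solve \textsf{FVS} in space $O(kn)$. Lokshtanov et al.\ \cite{LMPRSZ24} solve \textsf{OCT}, \textsf{CVD} and several related problems in space $\Ot(k^{O(1)}n)$, answering a question of Chitnis and Cormode \cite{CC19}. These bounds are at least quadratic when $k=\Theta(n)$. To the best of our knowledge, it was open for each of \textsf{FVS}, \textsf{OCT} and \textsf{CVD} whether a one-pass semi-streaming algorithm can achieve a constant factor on general inputs.

\paragraph*{Our Results}
We answer the question for these three problems as part of a dichotomy for all nontrivial hereditary classes. A class $\Pi$ is \emph{weakly sparse} if, for some $t$, no graph in $\Pi$ contains $K_{t,t}$ as a (not necessarily induced) subgraph. Let $\ex(n)$ be the largest number of edges of a graph in $\Pi$ with at most $n$ vertices. For weakly sparse classes, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54} gives $\ex(n)=O(n^{2-1/t})$.

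Our first result shows that all weakly sparse classes behave like \textsf{VC}.

\begin{theorem}[simplified version]\label{thm:main1}
Let $\Pi$ be a nontrivial hereditary class that is weakly sparse, and let $0<\eps\le1$. There is a deterministic one-pass $(2+\eps)$-approximation algorithm for vertex-weighted \PD{} that uses $O((n+\ex(n))/\eps)$ words. For constant $\eps$, there is no one-pass semi-streaming $(2-\eps)$-approximation algorithm, even with randomization and unit weights.
\end{theorem}

Every proper minor-closed class has $\ex(n)=O(n)$ \cite{Mader67}. The semi-streaming approximation threshold is therefore exactly $2$ for \textsf{FVS}, for deletion to planar graphs, and for deletion to any fixed treewidth. For \textsf{FVS}, our algorithm can be run in polynomial time. Its space of $O(n\log n)$ bits, for fixed $\eps$ and polynomially bounded weights, is optimal, since merely testing for a cycle takes $\Omega(n\log n)$ bits \cite{SW15}.

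Our second result shows that, for all remaining classes, one can do little better than store the input.

\begin{theorem}\label{thm:main2}
Let $\Pi$ be a nontrivial hereditary class that is not weakly sparse. For every $\eta\in(0,1)$ there is a $\gamma>0$ such that every randomized one-pass $n^\gamma$-approximation algorithm for \PD{} uses $\Omega(n^{2-\eta})$ bits. In particular, an $n^{o(1)}$-approximation requires $n^{2-o(1)}$ bits.
\end{theorem}

Theorem~\ref{thm:main2} holds for unweighted graphs and insertion-only streams without repeated edges. It cannot be derived from the hardness of recognizing $\Pi$, since bipartite graphs and cluster graphs can be recognized in semi-streaming space \cite{FKMSZ05,LMPRSZ24}. If $\Pi$ contains all complete graphs, as is the case for cluster, split, interval and chordal graphs, then we obtain the sharper bound $\Omega(n^2/\alpha^2)$ for $\alpha$-approximation.

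For classes with finitely many obstructions, we also identify exactly when semi-streaming space is enough.

\begin{theorem}\label{thm:main3}
Let $\Pi$ be a nontrivial class defined by finitely many forbidden induced subgraphs. Then \PD{} has a one-pass semi-streaming $O(1)$-approximation algorithm if and only if $\Pi$ omits some complete graph, some complete bipartite graph, and some forest.
\end{theorem}

Table~\ref{tab:results} compares our bounds with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l}
Problem & Approximation Factor & Space & Reference\\
\hline
\textsf{VC} & $2$ & $\Ot(n)$ & greedy matching\\
 & $2-\eps$ & not $\Ot(n)$ & Assadi et al.\ \cite{AJX26}\\
\hline
\textsf{FVS} & exact, optimum $\le k$ & $\Ot(kn)$ & Chitnis et al.\ \cite{CCHM15}\\
\textsf{FVS}, minor-closed $\Pi$ & $2+\eps$ & $\Ot(n)$ & Theorem~\ref{thm:alg}\\
weakly sparse $\Pi$ & $2+\eps$ & $\Ot(n+\ex(n))$ & Theorem~\ref{thm:alg}\\
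 & $2-\eps$ & not $\Ot(n)$ & Theorem~\ref{thm:two}\\
\hline
\textsf{OCT}, \textsf{CVD} & exact, optimum $\le k$ & $\Ot(k^{O(1)}n)$ & Lokshtanov et al.\ \cite{LMPRSZ24}\\
\textsf{CVD} & $\alpha$ & $\Omega(n^2/\alpha^2)$ & Theorem~\ref{thm:complete}\\
\textsf{OCT}, all other $\Pi$ & $n^{o(1)}$ & $\ge n^{2-o(1)}$ & Theorem~\ref{thm:main2}
\end{tabular}
\caption{One-pass bounds for vertex deletion, for constant $\eps>0$.\label{tab:results}}
\end{table}

\paragraph*{Techniques}
By Ramsey's theorem, a hereditary class is weakly sparse, or contains all complete graphs, or contains all complete bipartite graphs. Our algorithm handles the first case. Two different lower bound arguments together cover the other two.

\vspace{0.1cm}
\textit{Capped Local Ratio.}
In the local ratio algorithm for \textsf{VC} of Bar-Yehuda and Even \cite{BE85}, each edge subtracts the same amount from the weights of its two endpoints until one of them reaches zero. This is justified because every solution covers every edge. A solution to \PD{} may leave edges uncovered, but at most $\ex(n)$ of them. We therefore let each edge subtract at most $\theta$, and we store the edge if both endpoints keep positive weight. When $\Theta(\ex(n)/\eps)$ edges are stored, we double $\theta$. The uncovered edges then carry only an $O(\eps)$-fraction of the total charge. At the end of the stream, we know the entire subgraph induced by the vertices of positive weight and can solve it offline.

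Charging many edges evenly is the idea behind the degree-proportional weights in offline algorithms for \textsf{FVS} \cite{BBF99,BG96} and other sparse properties \cite{Fujito99}. Paz and Schwartzman \cite{PS17} used local ratio to decide which edges of a stream to keep, in their algorithm for weighted matching.

\vspace{0.1cm}
\textit{Hiding an Obstruction in a Complete Host.}
Suppose that $\Pi$ contains all complete graphs, and let $F\notin\Pi$. Alice inserts random edges. Bob completes almost the whole vertex set to a clique, but leaves a few pairs untouched. If Alice inserted none of these pairs, a copy of $F$ appears and the output must meet it. If she inserted all of them, their location is invisible in the stream, and a small output is unlikely to meet it. This adapts the argument of Dark and Konrad \cite{DK20} for \textsf{VC} in streams with deletions. It also works inside a complete bipartite host, provided that $F$ can be chosen bipartite.

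\vspace{0.1cm}
\textit{Classes That Contain All Bipartite Graphs.}
The remaining case includes \textsf{OCT}. Here Alice holds random subgraphs of a bipartite graph that is a union of induced matchings, as in the matching lower bound of Goel, Kapralov and Khanna \cite{GKK12}. To rule out large approximation factors, we need each matching to cover almost all of one side. We obtain such graphs from the geometric construction of Alon, Moitra and Sudakov \cite{AMS12}. Bob selects one matching and attaches gadgets to it, so that a gadget becomes a forbidden graph if Alice supplied all its missing edges.

The difficulty is to show that the optimum is small when we know almost nothing about $\Pi$. The class need not be closed under disjoint unions or under removing edges, and Alice's other edges connect the gadgets to each other in an uncontrolled way. We resolve this with a hierarchy $\cB_0\subseteq\cB_1\subseteq\cdots$ of graph classes that starts at the bipartite graphs, exhausts all graphs, and is unaffected by such connections. We take our forbidden graph from the first level that is not contained in $\Pi$.

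\paragraph*{Further Related Work}
Oostveen and van Leeuwen \cite{OL21} study streaming vertex deletion parameterized by the size of a vertex cover. Shih et al.\ \cite{STTW26} prove space dichotomies for finding a fixed subgraph or induced subgraph. A lower bound for recognizing $\Pi$, such as the one for chordal graphs in \cite{LMPRSZ24}, carries over to \PD{} for every approximation factor. For classes that are hard to recognize, Theorem~\ref{thm:main2} is therefore not new. The graphs in our last lower bound are \emph{matching-contractors} in the sense of Assadi et al.\ \cite{ABLLW25}, who introduced this notion for load balancing.

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes the model and collects standard tools. Section~\ref{sec:alg} proves Theorem~\ref{thm:main1}, Section~\ref{sec:lb} proves Theorem~\ref{thm:main2}, and Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{app:rs} contains the graph construction, and Appendix~\ref{app:finite} proves Theorem~\ref{thm:main3}.

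\section{Preliminaries}\label{sec:prelim}

Throughout, $\Pi$ is a fixed nontrivial hereditary class, and hidden constants may depend on it. The input is a simple graph $G=(V,E)$ on a known set of $n$ vertices, and each edge appears in the stream exactly once. In the weighted problem, positive integer weights $w(v)\le w_{\max}$ are given in advance, and a word has $O(\log(nw_{\max}))$ bits. For a function $g$ on $V$, we write $g(S)=\sum_{v\in S}g(v)$.

A set $S$ is \emph{feasible} if $G-S\in\Pi$, and $\opt(G)$ is the minimum weight of a feasible set. An $\alpha$-approximation algorithm outputs a feasible set of weight at most $\alpha\cdot\opt(G)$. A randomized algorithm has to do so with probability at least $2/3$ on every stream. Space refers to the memory used during the pass. Post-processing of the final memory content is unrestricted, which is unavoidable at this level of generality because $\Pi$ may be undecidable. Our algorithm uses this freedom only for one call to an offline algorithm for \PD. Our lower bounds use unit weights and allow free access to random bits.

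\begin{observation}\label{obs:ramsey}
The class $\Pi$ contains all complete graphs or all edgeless graphs. Moreover, $\Pi$ fails to be weakly sparse if and only if it contains all complete graphs or all complete bipartite graphs.
\end{observation}
\begin{proof}
Fix $k$. By Ramsey's theorem, every sufficiently large vertex set in a graph contains a clique or an independent set of size $k$. One of the two outcomes occurs in $\Pi$ for infinitely many $k$, so heredity gives the first claim. If $\Pi$ is not weakly sparse, apply Ramsey's theorem to both sides of a large complete bipartite subgraph of a member of $\Pi$. This gives $K_k\in\Pi$ or $K_{k,k}\in\Pi$, and we conclude in the same way. The converse is immediate.
\end{proof}

We use the following result only to show that the factor $2$ is optimal.

\begin{proposition}[Assadi, Jiang and Xiang {\cite[Section 1.3]{AJX26}}]\label{prop:vc}
No one-pass semi-streaming algorithm for \textsf{VC} achieves a constant approximation factor smaller than $2$ with constant probability, even on bipartite graphs.
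\end{proposition}

In our lower bounds, Alice runs an $s$-bit algorithm on a prefix of the stream and sends its memory state $M$ to Bob, who finishes the run. We write $\HH$ for entropy and $\II$ for mutual information, both in bits. Besides the chain rule and the data processing inequality, we need three standard facts.

\begin{proposition}\label{prop:info}
\leavevmode
\begin{enumerate}
\item[(a)] If $X_1,\dots,X_k,\omega$ are independent and $M$ has $s$ bits, then $\sum_i\II(X_i;M,\omega)\le s$.
\item[(b)] For a random variable $Z$ and an event $\cE$, we have $\II(Z;\mathbf 1_\cE)\ge2\sum_z\Pr[Z=z]\,(\Pr[\cE\mid Z=z]-\Pr[\cE])^2$.
\item[(c)] If an event has probability at least $p$ under the joint distribution of $(X,Y)$, and at most $p'\le1$ under the product of the marginals, then $\II(X;Y)\ge p\log_2(1/p')-1$.
\end{enumerate}
\end{proposition}

Item (a) is superadditivity of information for independent variables, and (b) follows from Pinsker's inequality. Item (c) is data processing for relative entropy, applied to the indicator of the event.

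\section{\texorpdfstring{$(2+\eps)$}{(2+epsilon)}-approximation Streaming Algorithm}\label{sec:alg}

In this section, we prove Theorem~\ref{thm:main1}. Algorithm~\ref{alg:main} maintains a \emph{residual weight} $r(v)$ for every vertex, a \emph{cap} $\theta$, and a buffer $H$ of edges. The weights are first multiplied by $n$, so that no residual weight can reach zero while $\theta=1$.

\begin{algorithm}[ht]
\caption{\textsc{Capped Local Ratio}}\label{alg:main}
\vspace{1mm}
\textbf{Input:} A stream of edges, vertex weights $w$, and an integer $m\ge\max\{1,\ex(n)\}$\\
$\cA$: an offline $\rho$-approximation algorithm for weighted \PD\\
$\textsc{Charge}(\{u,v\})$: subtract $\min\{\theta,r(u),r(v)\}$ from both $r(u)$ and $r(v)$\\
$\textsc{Clean}$: remove from $H$ every edge that has an endpoint $v$ with $r(v)=0$
\vspace{1mm}\hrule\vspace{1mm}
\begin{algorithmic}[1]
\Statex \textbf{Initialization:}
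\State $b\gets\lceil8m/\eps\rceil$; \ $\theta\gets1$; \ $H\gets\emptyset$; \ $r(v)\gets n\cdot w(v)$ for all $v\in V$
\Statex \textbf{Streaming:}
\For{each arriving edge $e$}
 \State $\textsc{Charge}(e)$; \ add $e$ to $H$; \ \textsc{Clean}
 \While{$|H|\ge b$} \Comment{a doubling round}
  \State $\textsc{Charge}(e')$ for each $e'\in H$ in turn
  \State $\theta\gets2\theta$; \ \textsc{Clean}
 \EndWhile
\EndFor
\Statex \textbf{Postprocessing:}
\If{$\theta=1$} \Return the output of $\cA$ on $(V,H)$ with weights $w$ \EndIf
\State $C\gets\{v\in V:r(v)=0\}$
\State \Return $C$ together with the output of $\cA$ on $(V\setminus C,H)$ with weights $r$
\end{algorithmic}
\end{algorithm}

For the analysis, let $y(e)$ be the total amount that calls to $\textsc{Charge}(e)$ have subtracted from each endpoint of $e$. Let $Y=\sum_e y(e)$ and $\varphi(v)=\sum_{e\ni v}y(e)$. Then $n\cdot w(v)=\varphi(v)+r(v)$ and $\varphi(V)=2Y$.

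\begin{lemma}\label{lem:inv}
After every call to \textsc{Clean}, the buffer $H$ consists of exactly those edges seen so far whose endpoints both have positive residual weight. Furthermore, $y(e)\le\theta$ for every edge seen so far, with equality if $e\in H$.
\end{lemma}
\begin{proof}
The first claim holds because residual weights are nonnegative and never increase. For the second, note that a call to $\textsc{Charge}(e)$ either increases $y(e)$ by exactly $\theta$, or increases it by less and leaves an endpoint of $e$ with residual weight zero. In the latter case, the next \textsc{Clean} removes $e$. A new edge starts from $y(e)=0$, so the claim holds after its arrival. In a doubling round, the buffered edges start from $y(e)=\theta$ and no other edge is charged, so the claim holds for the new cap $2\theta$.
\end{proof}

\begin{theorem}\label{thm:alg}
For $0<\eps\le1$, Algorithm~\ref{alg:main} is a $\max\{2+\eps,\rho\}$-approximation algorithm for weighted \PD. Its pass over the stream is deterministic, takes polynomial time, and uses $O(n+m/\eps)$ words.
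\end{theorem}
\begin{proof}
We first bound the approximation factor and then the resources.

\subparagraph{Approximation.}
All quantities refer to the end of the stream. If $\theta=1$, then $\varphi(v)\le n-1<n\cdot w(v)$ for every $v$. By Lemma~\ref{lem:inv}, we have $H=E$, and the output is a $\rho$-approximation.

Now suppose that $\theta>1$. At the start of the last doubling round, $b$ edges had $y(e)=\theta/2$. Hence $Y\ge b\theta/2$. Let $S^*$ be an optimal solution. Since $G-S^*\in\Pi$, at most $m$ edges have no endpoint in $S^*$, and each of them has $y(e)\le\theta$. Therefore
\[
\varphi(S^*)\ \ge\ Y-m\theta\ \ge\ \Bigl(1-\frac{2m}{b}\Bigr)Y\ \ge\ \Bigl(1-\frac\eps4\Bigr)Y .
\]
As $(2+\eps)(1-\eps/4)\ge2$, it follows that
\begin{equation}\label{eq:phi}
\varphi(V)=2Y\le(2+\eps)\,\varphi(S^*).
\end{equation}

By Lemma~\ref{lem:inv}, the graph $(V\setminus C,H)$ equals $G-C$, so the output $\hat S$ is feasible. By heredity, $S^*\setminus C$ is feasible for $G-C$. Since $r$ vanishes on $C$, the guarantee of $\cA$ gives $r(\hat S)\le\rho\cdot r(S^*)$. Together with \eqref{eq:phi}, this yields
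\[
n\cdot w(\hat S)=\varphi(\hat S)+r(\hat S)\le(2+\eps)\,\varphi(S^*)+\rho\cdot r(S^*)\le\max\{2+\eps,\rho\}\cdot n\cdot w(S^*).
\]

\subparagraph{Space.}
A doubling round starts only if some edge has $y(e)=\theta$, which implies $\theta\le nw_{\max}$. There are thus $O(\log(nw_{\max}))$ rounds in total, and all numbers are integers that fit into a word. The buffer has fewer than $b$ edges whenever a new edge arrives, so it never has more than $b$. The values $y(e)$ are not stored. The algorithm therefore uses $O(n+b)$ words and polynomial time.
\end{proof}

\begin{remark*}
Taking $\cA$ to be exhaustive search gives $\rho=1$ and proves the upper bound of Theorem~\ref{thm:main1}. For weighted \textsf{FVS}, a polynomial-time algorithm with $\rho=2$ is known \cite{BBF99,BG96}, so we obtain the factor $2+\eps$ in polynomial time.
\end{remark*}

It remains to show that the factor $2$ cannot be improved.

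\begin{theorem}\label{thm:two}
If $\Pi$ is weakly sparse and $0<\eps\le1$ is constant, then \PD{} has no one-pass semi-streaming $(2-\eps)$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $t$ be such that no graph in $\Pi$ contains $K_{t,t}$, and let $k=\lceil2t/\eps\rceil$. Given a \textsf{VC} instance $G$ with optimum $\tau$, replace each vertex by $k$ independent copies and each edge by a $K_{k,k}$. The resulting graph $G'$ has $kn=O(n)$ vertices, and its stream can be generated from that of $G$. By Observation~\ref{obs:ramsey}, $\Pi$ contains all edgeless graphs, so $\opt(G')\le k\tau$.

Let $S$ be feasible for $G'$, and let $C$ consist of the vertices of $G$ with at least $k-t+1$ copies in $S$. An edge of $G$ with no endpoint in $C$ would leave a $K_{t,t}$ in $G'-S$. Hence $C$ is a vertex cover. If $S$ is a $(2-\eps)$-approximation, then $|C|\le\frac{(2-\eps)k}{k-t+1}\,\tau$. This factor is a constant smaller than $2$, because $\eps k>2(t-1)$. This contradicts Proposition~\ref{prop:vc}.
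\end{proof}

\section{Near-quadratic Space Lower Bound}\label{sec:lb}

In this section, we prove Theorem~\ref{thm:main2}. We first treat the classes in which a forbidden graph can be hidden inside a complete or complete bipartite host. We then treat the classes that contain all bipartite graphs.

\subsection{Complete and Complete Bipartite Hosts}

\begin{theorem}\label{thm:complete}
Suppose that (i) $\Pi$ contains all complete graphs, or (ii) $\Pi$ contains all complete bipartite graphs but not all bipartite graphs. There is a constant $c>0$ such that, for $1\le\alpha\le cn$, every one-pass $\alpha$-approximation algorithm for \PD{} uses $\Omega(n^2/\alpha^2)$ bits.
\end{theorem}
\begin{proof}
Fix a graph $F\notin\Pi$ on the vertex set $[f]$, and choose it bipartite in case (ii). Let $J\supseteq F$ be the complete graph on $[f]$ in case (i), and the complete bipartite graph on a bipartition of $F$ in case (ii). Since $J\in\Pi$, the set $P=E(J)\setminus E(F)$ is nonempty. We write its elements as $ab$ with $a<b$. Put
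\[
h=|P|,\qquad N=\lfloor n/f\rfloor,\qquad k=\Bigl\lfloor\frac{N}{12\cdot2^hf\alpha}\Bigr\rfloor .
\]
If $c$ is small enough, then $k\ge1$ and $k=\Theta(n/\alpha)$.

Take disjoint sets $V_1,\dots,V_f$ of $N$ vertices each. The fewer than $f$ other vertices stay isolated. Define the \emph{host} $K$ on $V_1\cup\dots\cup V_f$ as follows. In case (i), $K$ is complete. In case (ii), $K$ consists of all edges between $V_a$ and $V_b$ for $ab\in E(J)$. In both cases $K\in\Pi$.

\subparagraph{Instance.}
Alice and Bob share a random variable $\omega$. It consists of the random bits of the algorithm and of independent uniform bijections $\pi_a:[N]\to V_a$. Each player inserts edges in lexicographic order of the vertex names, so the order does not reveal the bijections.

For each $ab\in P$, Alice holds an independent uniform matrix $X^{ab}\in\{0,1\}^{N\times N}$. She inserts the edge $\{\pi_a(i),\pi_b(j)\}$ whenever $X^{ab}_{ij}=1$, and sends the $s$-bit state $M$.

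Bob holds independent uniform indices $i_1,\dots,i_f\in\{N-k+1,\dots,N\}$. Let
\[
U_a=\pi_a([i_a]),\qquad U=\bigcup_aU_a,\qquad R=\{\pi_a(i_a):a\in[f]\},\qquad Z=\bigl(X^{ab}_{i_ai_b}\bigr)_{ab\in P}.
\]
We call the $h$ pairs $\{\pi_a(i_a),\pi_b(i_b)\}$ with $ab\in P$ \emph{hidden}. Bob is also given every entry $X^{ab}_{ij}$ with $i\le i_a$ and $j\le i_b$, except for the entries in $Z$. Let $T$ consist of these entries, the indices, and $\omega$. Note that $Z$ is uniform and independent of $T$. Bob inserts every edge of $K[U]$ that is not hidden and was not inserted by Alice. He can determine these edges from $T$. Let $G$ be the resulting graph and $\hat S$ the output.

\subparagraph{Approximation.}
We have $G[U\setminus R]=K[U\setminus R]\in\Pi$, so $\opt(G)\le fk+f\le2fk$. Let $\cE$ be the event that $|\hat S|\le2\alpha fk$ and $\hat S\cap R\ne\emptyset$. If $Z=0^h$, then $G[R]$ is isomorphic to $F$, and every feasible set meets $R$. Hence
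\begin{equation}\label{eq:zero}
\Pr[\cE\mid Z=0^h]\ge2/3 .
\end{equation}

Now consider an auxiliary run whose second part consists of \emph{all} edges of $K[U]$ that Alice did not insert. Let $\hat S'$ be its output, and define $\cE'$ from $\hat S'$ as $\cE$ was defined from $\hat S$. The set $\hat S'$ is determined by Alice's graph, the set $U$, and the random bits of the algorithm. Alice's graph has the same distribution for every choice of bijections and indices, so it is independent of them. Conditioned on Alice's graph, $U$ and the random bits, the vertex $\pi_a(i_a)$ is therefore uniform in $U_a$. Since $|U_a|\ge N/2$, a fixed set of at most $2\alpha fk$ vertices meets $R$ with conditional probability at most $4\alpha fk/N$. Thus $\Pr[\cE']\le4\alpha fk/N$. The two runs coincide when $Z=1^h$, so
\begin{equation}\label{eq:one}
\Pr[\cE\mid Z=1^h]\le2^h\Pr[\cE']\le1/3 .
\end{equation}

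\subparagraph{Space.}
One of the probabilities in \eqref{eq:zero} and \eqref{eq:one} differs from $\Pr[\cE]$ by at least $1/6$. The event $\cE$ is determined by $(M,T)$, so Proposition~\ref{prop:info}(b) gives
\begin{equation}\label{eq:infolow}
\II(Z;M\mid T)=\II(Z;M,T)\ge\II(Z;\mathbf 1_\cE)\ge2^{-h}/18 .
\end{equation}

For an upper bound, let $Q^{ab}_{ij}$ consist of $\omega$, all matrices other than $X^{ab}$, and the entries of $X^{ab}$ that precede $(i,j)$ lexicographically. Define
\[
g^{ab}_{ij}=\II(X^{ab}_{ij};M\mid Q^{ab}_{ij})=1-\HH(X^{ab}_{ij}\mid M,Q^{ab}_{ij}).
\]
By the chain rule, $\sum_{i,j}g^{ab}_{ij}\le s$ for each $ab\in P$.

Bob's indices are independent of the matrices, $\omega$ and $M$. Fix their values, and expand $\II(Z;M\mid T)$ by the chain rule over the coordinates of $Z$. The term for $ab$ equals $1$ minus the entropy of $X^{ab}_{i_ai_b}$ given $M$, $T$ and the earlier coordinates of $Z$. Both $T$ and these coordinates are determined by $Q^{ab}_{i_ai_b}$. Since conditioning does not increase entropy, the term is at most $g^{ab}_{i_ai_b}$. The pair $(i_a,i_b)$ is uniform over $k^2$ positions, so averaging over the indices gives $\II(Z;M\mid T)\le hs/k^2$. With \eqref{eq:infolow}, we obtain $s\ge k^2/(18h2^h)=\Omega(n^2/\alpha^2)$.
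\end{proof}

\begin{remark*}
If edges may also be deleted, then the bound $\Omega(n^2/\alpha^2)$ holds for \emph{every} nontrivial hereditary class. Indeed, by Observation~\ref{obs:ramsey}, either $\Pi$ or the class of complements of its members contains all complete graphs. A stream for the complement of $G$ is obtained by inserting all pairs and then deleting the edges of $G$. For \textsf{VC}, this is the bound of Dark and Konrad \cite{DK20}.
\end{remark*}

\subsection{Classes That Contain All Bipartite Graphs}

We need two ingredients. The first is a suitable forbidden graph.

\begin{definition}
For an integer $q\ge0$, let $\cB_q$ be the class of graphs $G$ that have an independent set $I$ such that every component of $G-I$ has at most $q$ edges.
\end{definition}

\begin{lemma}\label{lem:gadget}
Suppose that $\Pi$ contains all bipartite graphs. Then there are an integer $q\ge1$, a graph $W\notin\Pi$, an independent set $I$ of $W$, and a nonempty matching $D$ in $W-I$ with the following properties:
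\begin{enumerate}
\item $\cB_{q-1}\subseteq\Pi$.
\item After the edges of $D$ are removed from $W-I$, every component has at most $q-1$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\cB_0$ consists of the bipartite graphs, and every graph belongs to some $\cB_q$. As $\Pi$ is nontrivial, there is a least $q\ge1$ with $\cB_q\not\subseteq\Pi$. Choose $W\in\cB_q\setminus\Pi$, and let $I$ witness that $W\in\cB_q$. Form $D$ by taking one edge from each component of $W-I$ that has exactly $q$ edges. There is such a component because $W\notin\cB_{q-1}$.
\end{proof}

The second ingredient is a bipartite graph made of many induced matchings, each covering almost all of one side. A matching is \emph{induced} if the graph has no other edge between its endpoints. The following lemma is a variant of the construction of Alon, Moitra and Sudakov \cite{AMS12}. We prove it in Appendix~\ref{app:rs}.

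\begin{lemma}\label{lem:rs}
Let $\ell\ge2$ and $d\ge1$ be integers, and put $N=\ell^d$ and $\delta=4e^{-2d/\ell^4}$. There is a bipartite graph $\Gamma$ with sides $A$ and $B$, where $|A|=N$ and $|B|\le24^dN$, whose edge set is partitioned into induced matchings $E_y$, $y\in\mathcal Y$, such that $|\mathcal Y|\ge N/2$ and each $E_y$ covers a set $A_y\subseteq A$ of size at least $(1-\delta)N$.
\end{lemma}

\begin{theorem}\label{thm:bip}
Suppose that $\Pi$ contains all bipartite graphs. For every $\eta\in(0,1)$ there is a $\gamma>0$ such that every one-pass $n^\gamma$-approximation algorithm for \PD{} uses $\Omega(n^{2-\eta})$ bits.
\end{theorem}
\begin{proof}
Take $q,W,I,D$ from Lemma~\ref{lem:gadget}. Let $f$ be the number of vertices of $W$, and write $D=\{a_1b_1,\dots,a_hb_h\}$. Fix an integer $\ell\ge\max\{3,h\}$ large enough that $\ell^2/e\ge(24\ell)^{2-\eta}$, and set
\[
\gamma=\frac1{\ell^4\ln(24\ell)},\qquad\alpha=n^\gamma .
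\]
For large $n$, let $d$ be the largest integer with $f(24\ell)^d\le n$, and apply Lemma~\ref{lem:rs}. Then $n=\Theta((24\ell)^d)$ and $\alpha=O(e^{d/\ell^4})$, so $\alpha\delta\to0$. Using also $2h\le\ell^4$, we may assume that
\begin{equation}\label{eq:params}
28h\alpha\delta\le1\qquad\text{and}\qquad\delta^h\ge e^{-d}.
\end{equation}

\subparagraph{Instance.}
The vertex set consists of $h$ disjoint copies $\Gamma^1,\dots,\Gamma^h$ of $\Gamma$, together with $f-2h$ \emph{private} vertices for each $x\in A$. These are at most $f\cdot24^dN\le n$ vertices, and we pad with isolated vertices.

Alice inserts each edge of each $\Gamma^j$ independently with probability $\delta$, and sends the $s$-bit state $M$. Let $X_y$ record her choices on the $h$ copies of $E_y$. The variables $X_y$ and the random bits $\omega$ of the algorithm are mutually independent.

Bob holds some $y\in\mathcal Y$. For every $x\in A_y$, he places a copy of the vertex set of $W$, called the \emph{gadget} of $x$, as follows. The vertex $a_j$ is the copy of $x$ in $\Gamma^j$. The vertex $b_j$ is the copy in $\Gamma^j$ of the partner of $x$ in $E_y$. The other vertices of $W$ are the private vertices of $x$. In each gadget, Bob inserts the edges of $E(W)\setminus D$. Let $G$ be the resulting graph and $\hat S_y$ the output.

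The gadgets are vertex-disjoint. Since $E_y$ is induced, the only edges of Alice that join two gadget vertices are copies of edges of $E_y$, and these occupy exactly the positions of $D$ in the gadgets. In particular, no edge is inserted twice. Call a gadget \emph{full} if Alice inserted all $h$ of its $D$-edges. Each gadget is full independently with probability $\delta^h$. A full gadget induces $W$, so every feasible set meets it.

\subparagraph{Approximation.}
Let $S_0$ consist of the $h$ copies of $A\setminus A_y$, together with the $A$-endpoint of every copy of an edge of $E_y$ that Alice inserted. We claim that $S_0$ is feasible.

Let $I'$ consist of the copies of $I$ in the gadgets and of all vertices of $G-S_0$ that lie in no gadget. A vertex of the second kind is isolated or is a copy of a vertex of $B$. All its neighbors in $G-S_0$ are therefore gadget vertices of the form $a_j$, and $a_j\notin I$. The copies of $I$ consist of private vertices, whose only edges are those of $W$ inside their own gadget. Thus $I'$ is independent. The graph $G-S_0-I'$ contains only gadget vertices, and it contains none of Alice's edges by the choice of $S_0$. By Lemma~\ref{lem:gadget}, each of its components has at most $q-1$ edges. Hence $G-S_0\in\cB_{q-1}\subseteq\Pi$, as claimed.

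The expected number of inserted copies of edges of $E_y$ is at most $h\delta N$. By Markov's inequality, $|S_0|\le h\delta N+6h\delta N$ with probability at least $5/6$. By \eqref{eq:params}, we have $7\alpha h\delta N\le N/4$. Therefore the event
\[
\cE:\qquad|\hat S_y|\le N/4\quad\text{and}\quad\hat S_y\text{ meets every full gadget}
\]
has probability at least $2/3-1/6=1/2$.

\subparagraph{Space.}
For fixed $y$, the event $\cE$ depends only on the pair $(X_y,\hat S_y)$. A fixed set of at most $N/4$ vertices misses at least $(1-\delta)N-N/4\ge N/2$ gadgets. Under the product of the marginals, $\cE$ thus has probability at most $(1-\delta^h)^{N/2}\le e^{-\delta^hN/2}$. Bob's edges depend only on $y$, so $\hat S_y$ is determined by $(M,\omega)$. By Proposition~\ref{prop:info}(c),
\[
\II(X_y;M,\omega)\ge\II(X_y;\hat S_y)\ge\delta^hN/4-1 .
\]
Alice's message does not depend on $y$. We may therefore sum over $y\in\mathcal Y$ and apply Proposition~\ref{prop:info}(a). Since $\delta^hN\ge(\ell/e)^d\to\infty$ by \eqref{eq:params}, we obtain
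\[
s\ \ge\ \frac N2\Bigl(\frac{\delta^hN}4-1\Bigr)\ =\ \Omega\bigl((\ell^2/e)^d\bigr)\ =\ \Omega\bigl((24\ell)^{(2-\eta)d}\bigr)\ =\ \Omega(n^{2-\eta}).\qedhere
\]
\end{proof}

The two lower bounds together cover all classes that are not weakly sparse.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If $\Pi$ contains all bipartite graphs, apply Theorem~\ref{thm:bip}. Otherwise, by Observation~\ref{obs:ramsey}, $\Pi$ satisfies (i) or (ii) of Theorem~\ref{thm:complete}, and we take $\gamma=\eta/2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that a nontrivial hereditary vertex deletion problem has a one-pass constant-factor approximation in space $n^{2-\Omega(1)}$ exactly when its target class is weakly sparse. In that case, the factor $2+\eps$ is achievable deterministically and with weights. If, in addition, $\ex(n)=\Ot(n)$, then $2$ is the exact semi-streaming threshold.

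Our lower bounds apply to algorithms that output a deletion set. Does the same dichotomy hold for algorithms that only estimate its minimum size?

For weakly sparse classes with superlinear $\ex(n)$, we have not determined the exact space complexity. For which of them is $\Omega(\ex(n))$ space necessary? Finally, how many passes does a semi-streaming algorithm need to approximate \textsf{OCT} within a constant factor?

\appendix

\section{Unbalanced Ruzsa--Szemer\'edi Graphs}\label{app:rs}

As in the construction of Alon, Moitra and Sudakov \cite{AMS12}, we combine concentration of distances in a grid with the parallelogram law.

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
Let $A=[\ell]^d$, and let $\mu$ be the expectation of the squared Euclidean distance $\|x-y\|^2$ for independent uniform $x,y\in A$. Call a pair $(x,y)$ \emph{typical} if $\bigl|\|x-y\|^2-\mu\bigr|\le d$. The squared distance is a sum of $d$ independent variables in $[0,\ell^2]$. By Hoeffding's inequality, the fraction of pairs that are not typical is at most $2e^{-2d/\ell^4}=\delta/2$. Define
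\[
A_y=\{x\in A:(x,y)\text{ is typical}\},\qquad\mathcal Y=\{y\in A:|A_y|\ge(1-\delta)N\}.
\]
By Markov's inequality, $|\mathcal Y|\ge N/2$.

The number of vectors $z\in\mathbb Z^d$ with $\|z\|^2\le2d$ is at most
\[
\sum_{z\in\mathbb Z^d}2^{2d-\|z\|^2}=4^d\Bigl(\sum_{j\in\mathbb Z}2^{-j^2}\Bigr)^d\le12^d .
\]
Greedy coloring thus gives a map $\chi:A\to[12^d]$ such that distinct points of the same color have squared distance greater than $2d$. Let $B=\{2,\dots,2\ell\}^d\times[12^d]$, so that $|B|\le24^dN$. For $y\in\mathcal Y$, let $E_y$ join each $x\in A_y$ to the vertex $(x+y,\chi(x))\in B$. Let $\Gamma$ be the union of the sets $E_y$. Each $E_y$ is a matching that covers $A_y$. An edge determines both $x$ and $x+y$, so the matchings are edge-disjoint.

Suppose that $E_y$ is not induced. Then there are distinct $x,x'\in A_y$ such that $x'$ is adjacent to $(x+y,\chi(x))$. This means that $\chi(x')=\chi(x)$ and that $x'+y'=x+y$ for some typical pair $(x',y')$. Put $u=x-y$ and $u'=x'-y'$. Then $x'-y=(u+u')/2$ and $x-x'=(u-u')/2$, so the parallelogram law gives
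\[
\|x'-y\|^2=\frac{\|u\|^2+\|u'\|^2}2-\|x-x'\|^2<(\mu+d)-2d=\mu-d .
\]
This contradicts $x'\in A_y$.
\end{proof}

\section{Finitely Many Forbidden Induced Subgraphs}\label{app:finite}

In this section, we prove Theorem~\ref{thm:main3}. The positive direction uses the following structural result.

\begin{proposition}[Kierstead and Penrice \cite{KP94}; see also \cite{SSS23}]\label{prop:kp}
For every forest $T$ and every integer $t$, there is a constant $c$ such that every graph with no induced copy of $T$ and no $K_{t,t}$ subgraph has a vertex of degree at most $c$.
\end{proposition}

For the negative direction, we show that recognition is already hard if no forest is forbidden.

\begin{lemma}\label{lem:forest}
Suppose that $\Pi$ is defined by forbidden induced subgraphs with at most $f$ vertices, and that $\Pi$ contains all forests. Then deciding in one pass whether $G\in\Pi$ requires $\Omega(n^{1+1/(f+2)})$ bits.
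\end{lemma}
\begin{proof}
The \emph{cycle rank} of a graph is the dimension of its cycle space. It does not increase when passing to a subgraph, and it drops by one when an edge of a cycle is removed. Choose $F\notin\Pi$ of minimum cycle rank $\kappa$. Since $\Pi$ contains all forests, $\kappa\ge1$. Let $e$ be an edge on a cycle of $F$.

The standard probabilistic deletion argument gives a graph $\Gamma$ on $n-|V(F)|+2$ vertices that has $\Omega(n^{1+1/(f+2)})$ edges and no cycle of length at most $f+2$. We reduce from the \textsf{Index} problem, in which Alice holds $X\subseteq E(\Gamma)$, Bob holds $uv\in E(\Gamma)$, and Bob has to decide whether $uv\in X$. Its randomized one-way communication complexity is $\Omega(|E(\Gamma)|)$ \cite{KNR99}.

Alice inserts $X$. Bob places a copy of $F$ so that $e$ coincides with $uv$ and all other vertices lie outside $\Gamma$. He inserts all its edges except $uv$. If $uv\in X$, then the resulting graph $G$ contains an induced copy of $F$, so $G\notin\Pi$.

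Suppose that $uv\notin X$, and let $Q$ be any set of at most $f$ vertices. The subgraph $T$ of $\Gamma$ induced by $(Q\cap V(\Gamma))\cup\{u,v\}$ is a forest that contains the edge $uv$. Hence $T\cup F$ arises from $F$ by attaching disjoint trees at $u$ and at $v$ and by adding tree components. Its cycle rank is $\kappa$. The graph $G[Q]$ is a subgraph of $T\cup F$ that does not contain the cycle edge $uv$, so its cycle rank is at most $\kappa-1$. By the choice of $\kappa$, we have $G[Q]\in\Pi$. As this holds for every $Q$, we conclude that $G\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Suppose that $\Pi$ omits a complete graph, a complete bipartite graph, and a forest. By Observation~\ref{obs:ramsey}, $\Pi$ is weakly sparse. Proposition~\ref{prop:kp} and heredity then give $\ex(n)=O(n)$, and Theorem~\ref{thm:alg} gives a semi-streaming $(2+\eps)$-approximation.

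Conversely, if $\Pi$ contains all complete graphs or all complete bipartite graphs, then Theorem~\ref{thm:main2} rules out a semi-streaming $O(1)$-approximation. If $\Pi$ contains all forests, then Lemma~\ref{lem:forest} rules it out, since a correct output of an approximation algorithm is empty exactly when $G\in\Pi$.
\end{proof}

\end{document}
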